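# Velocity averaging without H-measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the velocity averaging theorem of Lazar and Mitrović for anisotropic, possibly fractional, equations with rough coefficients. Non-degeneracy implies that a velocity average is controlled, up to a small error, by finitely many velocity moments of the equation. Freezing the coefficients and applying Plancherel's theorem then finishes the proof. No defect measure is constructed and no subsequence is extracted.

## 1. The theorem

Let $x\in\mathbb R^d$ and $p\in\mathbb R^m$. Fix $\alpha_1,\dots,\alpha_d>0$, a multi-index $\kappa$, and a real number $s\ge2$. Define $s'$ and $r$ by $1/s+1/s'=1$ and $2/s+1/r=1$, so that $r=\infty$ when $s=2$.

We write $\hat f(\xi)=\int e^{-2\pi i x\cdot\xi}f(x)\,dx$. The operator $\partial_k^{\alpha_k}$ is the Fourier multiplier with symbol
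$$\sigma_k(\xi)=(2\pi i\xi_k)^{\alpha_k}=|2\pi\xi_k|^{\alpha_k}e^{i\pi\alpha_k\operatorname{sgn}(\xi_k)/2}.$$
Its formal adjoint $(-\partial_k)^{\alpha_k}$ has symbol $\overline{\sigma_k}$. Let
$$W^{\alpha,s}=\{h\in L^s(\mathbb R^d):\partial_k^{\alpha_k}h\in L^s(\mathbb R^d)\text{ for all }k\},$$
and let $W^{-\alpha,s'}$ be its dual, with pairing $(\cdot,\cdot)$. We assume the following.

**(H1)** $a_k\in L^2(\mathbb R^m;C_b(\mathbb R^d))$ if $s=2$, and $a_k\in L^2(\mathbb R^m;L^r(\mathbb R^d))$ if $s>2$.

**(H2)** $u_n\rightharpoonup0$ weakly in $L^2(\mathbb R^m;L^s(\mathbb R^d))$, and $G_n\to0$ strongly in $L^2(\mathbb R^m;W^{-\alpha,s'})$.

**(H3)** The equation $\sum_k\partial_k^{\alpha_k}(a_ku_n)=\partial_p^\kappa G_n$ holds weakly: for all $\phi\in C_c^\infty(\mathbb R^m)$ and $h\in W^{\alpha,s}$,
$$\sum_k\iint\phi\,a_ku_n\,\overline{(-\partial_k)^{\alpha_k}h}\,dx\,dp=(-1)^{|\kappa|}\int\partial^\kappa\phi(p)\,(G_n(p),\bar h)\,dp.\tag{1}$$

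**(H4)** Call $y\in\mathbb R^d$ *non-degenerate* if, for every $\xi\ne0$,
$$\sum_ka_k(y,p)\sigma_k(\xi)\neq0\quad\text{for a.e. }p.$$
If $s=2$, every $y$ is non-degenerate. If $s>2$, almost every $y$ is.

> **Theorem.** Under (H1)–(H4), for every $\rho\in L^2(\mathbb R^m)$,
> $$v_n:=\int\rho(p)u_n(\cdot,p)\,dp\longrightarrow0\quad\text{strongly in }L^2_{\rm loc}(\mathbb R^d).$$

This contains the main theorem of [LM1]. Identity (1) is the weak formulation of [LM1] with the test function $\bar\phi(p)h(x)$. Non-degeneracy is imposed there for $\xi$ on a surface $\sum_k|\xi_k|^{l\alpha_k}=1$. That is equivalent to (H4), because $\sigma=(\sigma_1,\dots,\sigma_d)$ satisfies
$$\sigma(t^{1/\alpha_1}\xi_1,\dots,t^{1/\alpha_d}\xi_d)=t\,\sigma(\xi),\qquad t>0.\tag{2}$$

## 2. Earlier work and what is new

Averaging lemmas for $x$-independent coefficients go back to Agoshkov [A] and to Golse, Lions, Perthame and Sentis [GLPS]. Perthame and Souganidis [PS] treated a full $x$-derivative on the right-hand side in $L^q$.

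For variable coefficients, Gérard [G] proved the case $s=2$, $\alpha_1=\dots=\alpha_d\in\mathbb N$. He used an operator-valued version of microlocal defect measures, which Tartar [T] introduced independently as H-measures. The general theorem is due to Lazar and Mitrović [LM1]. After a multiplier bound and a commutation lemma, their proof has five stages:

1. construct anisotropic H-measures;
2. construct a version depending on two velocity variables;
3. represent it by a density with respect to one scalar measure;
4. extend it to discontinuous test functions, and disintegrate the scalar measure;
5. prove a localisation principle and deduce that the measure vanishes.

Later work, including [LM2] and [EMM], treats other integrability assumptions and more degenerate operators. It still constructs a microlocal defect functional, extends it to rough test functions and proves a localisation principle. Every earlier proof I know at this level of generality follows that scheme. This account is from memory, as I could not search the literature.

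**What is new is the proof.** We keep the multiplier bound and the commutation lemma, which those arguments also need, and prove them in Lemma 1. Stages 1–4 disappear. Their role is taken by a finite-subcover argument in $\mathbb C^d$ (Lemma 3) and the classical device of freezing coefficients from elliptic theory.

The proof also removes two hypotheses of [LM1]: weak convergence in $L^2(\mathbb R^{d+m})$ when $s>2$, and compact support of $\rho$.

Beyond basic real and functional analysis, we use the Riesz–Thorin theorem and the following classical result. Neither is needed when $s=2$.

**Marcinkiewicz multiplier theorem** (see [S, Ch. IV, §6, Theorem 6′]). *Let $\mu$ be of class $C^d$ on $\{\xi_1\cdots\xi_d\neq0\}$, with $\xi^\beta\partial^\beta\mu$ bounded there for every $\beta\in\{0,1\}^d$. Then the Fourier multiplier with symbol $\mu$ is bounded on $L^q(\mathbb R^d)$ for $1<q<\infty$.*

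## 3. Three lemmas

Write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^d)$, and set
$$H=L^2(\mathbb R^m),\qquad\langle f\rangle=\int f(\cdot,p)\,dp,\qquad\|f\|_{2,q}=\Big(\int\|f(\cdot,p)\|_q^2\,dp\Big)^{1/2}.$$
We use finite-valued Borel representatives, with $a_k$ continuous in $x$ when $s=2$. By (H2), $M:=\sup_n\|u_n\|_{2,s}$ is finite. The inequalities of Minkowski and Hölder give
$$\|\langle cu\rangle\|_{s'}\le\|c\|_{2,r}\|u\|_{2,s},\qquad\|\langle cu\rangle\|_{s}\le\|c\|_{2,\infty}\|u\|_{2,s}.\tag{3}$$
In particular, $v_n\rightharpoonup0$ in $L^s$.

For $\zeta\in\mathbb C^d$ write $|\zeta|_1=\sum_k|\zeta_k|$ and $\zeta\cdot c=\sum_k\zeta_kc_k$. Put
$$\lambda=1+|\sigma|_1,\qquad z=\sigma/\lambda.$$
Then $|z|_1\le1$, and $\lambda(\xi)\to\infty$ as $|\xi|\to\infty$. Let $J$ and $R_k$ be the Fourier multipliers with symbols $1/\lambda$ and $z_k$.

The first lemma is of a standard type. Part (b) is a version of the commutation lemma of Cordes [C] and Tartar [T]. The idea of transferring compactness by interpolation is Krasnosel'skii's.

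**Lemma 1.** *Let $1<q<\infty$.*

*(a) $J$ and $R_k$ are bounded on $L^q$.*

*(b) If $\chi\in C_c^\infty(\mathbb R^d)$ and $f_n\rightharpoonup0$ in $L^q$, then $R_k(\chi f_n)-\chi R_kf_n\to0$ in $L^q$.*

*Proof.* (a) Off the coordinate hyperplanes, for $\beta\in\{0,1\}^d$,
$$|\xi^\beta\partial^\beta\lambda^{-1}|=\frac{|\beta|!}{\lambda}\prod_{j:\,\beta_j=1}\frac{\alpha_j|\sigma_j|}{\lambda}\le\frac C\lambda.$$
Also, $\sigma_k$ depends only on $\xi_k$, and $\xi_k\partial_k\sigma_k=\alpha_k\sigma_k$. Hence $|\xi^\beta\partial^\beta z_k|\le C|\sigma_k|/\lambda\le C$, and the Marcinkiewicz theorem applies to both symbols.

(b) Fix $\eta\in\mathbb R^d$. We have
$$|\sigma_j(\xi+\eta)-\sigma_j(\xi)|\le C_\eta(1+|\xi_j|)^{\alpha_j-1},$$
by the mean value theorem if $|\xi_j|\ge1+2|\eta|$, and by boundedness otherwise. The right side is $O(\lambda^{\max(0,1-1/\alpha_j)})$, hence $o(\lambda(\xi))$ as $|\xi|\to\infty$. Therefore
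$$|z(\xi+\eta)-z(\xi)|_1\le\frac{2|\sigma(\xi+\eta)-\sigma(\xi)|_1}{\lambda(\xi)}\longrightarrow0\qquad(|\xi|\to\infty).\tag{4}$$

Let $Kf=R_k(\chi f)-\chi R_kf$. For $f\in L^2$,
$$\widehat{Kf}(\xi)=\int\hat\chi(\eta)\big(z_k(\xi)-z_k(\xi-\eta)\big)\hat f(\xi-\eta)\,d\eta.$$
Let $P_N$ have symbol $\gamma(\xi/N)$, where $\gamma\in C_c^\infty$, $0\le\gamma\le1$, and $\gamma=1$ on the unit ball. By Minkowski's inequality, (4) and dominated convergence,
$$\|K(I-P_N)\|_{L^2\to L^2}\le\int|\hat\chi(\eta)|\sup_{|\xi|\ge N}|z_k(\xi+\eta)-z_k(\xi)|\,d\eta\longrightarrow0\qquad(N\to\infty).$$
On each $L^t$ with $1<t<\infty$, the operators $K(I-P_N)$ are bounded uniformly in $N$. By Riesz–Thorin, their norms on $L^q$ also tend to $0$.

It remains to show that $KP_Nf_n\to0$ for fixed $N$. Since $P_N$ is convolution with a Schwartz function, $P_Nf_n\to0$ pointwise and boundedly. So $\chi P_Nf_n\to0$ in $L^q$. The same holds with $R_kf_n$ in place of $f_n$. Thus
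$$KP_Nf_n=R_k(\chi P_Nf_n)-\chi P_NR_kf_n\to0\quad\text{in }L^q.\qquad\square$$

Next we localise the equation and normalise its coefficients. Define a positive weight $\omega$ and a class of *cut-offs* as follows.

- If $s=2$, let $\omega=1$. A cut-off is a real function in $C_c^\infty(\mathbb R^d)$.
- If $s>2$, let $\omega(x,p)=e^{-|p|}/(1+|a(x,p)|_1)$. A cut-off is the indicator function of a bounded Borel subset of $\mathbb R^d$.

Put $b_k=\omega a_k$. In both cases $\|b_k\|_{2,\infty}<\infty$, and $b_k(x,\cdot)\in H$ for every $x$.

**Lemma 2.** *For every cut-off $\chi$ and every $\phi\in C_c^\infty(\mathbb R^m)$,*
$$\sum_kR_k\langle\phi\,b_k\,\chi u_n\rangle\longrightarrow0\quad\text{in }L^2(\mathbb R^d).$$

*Proof.* For bounded measurable $\theta(x,p)$, let $F_n(\theta)=\sum_kR_k\langle\theta a_ku_n\rangle$. By (3) and Lemma 1(a),
$$\|F_n(\theta)\|_{s'}\le CM\sum_k\|\theta a_k\|_{2,r}.\tag{5}$$
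We show that $F_n(\theta)\to0$ in $L^{s'}$ for three kinds of $\theta$.

*(i) $\theta=\phi(p)$.* In (1) take $h=Jw$ with $w\in C_c^\infty(\mathbb R^d)$. Since $\partial_k^{\alpha_k}J=R_k$, both $h$ and $\bar h=J\bar w$ have $W^{\alpha,s}$-norm at most $C\|w\|_s$. Since $(-\partial_k)^{\alpha_k}h=R_k^*w$, we obtain
$$\Big|\int F_n(\phi)\,\bar w\,dx\Big|\le C\|\partial^\kappa\phi\|_H\,\|G_n\|_{L^2(\mathbb R^m;W^{-\alpha,s'})}\,\|w\|_s.$$
By duality, $\|F_n(\phi)\|_{s'}\to0$.

*(ii) $\theta=\psi(x)\phi(p)$ with $\psi\in C_c^\infty(\mathbb R^d)$.* By (3), $\langle\phi a_ku_n\rangle\rightharpoonup0$ in $L^{s'}$. Lemma 1(b) gives $F_n(\psi\phi)-\psi F_n(\phi)\to0$ in $L^{s'}$, and (i) applies. This proves the lemma for $s=2$.

*(iii) $s>2$ and $\theta$ is any bounded measurable function.* There are uniformly bounded functions $\theta_j$, each a finite sum of products as in (ii), with $\theta_j\to\theta$ almost everywhere. To obtain them, mollify $\theta$, truncate its support, and approximate uniformly by Stone–Weierstrass. Since $r<\infty$, dominated convergence gives $\|(\theta-\theta_j)a_k\|_{2,r}\to0$. Now (5) and (ii) give $\|F_n(\theta)\|_{s'}\to0$.

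For $s>2$, take $\theta=\chi\phi\omega$, so that $F_n(\theta)$ is the sum in the statement. It is bounded in $L^s$, by the second inequality in (3) and Lemma 1(a). Hence
$$\|F_n(\theta)\|_2^2\le\|F_n(\theta)\|_s\,\|F_n(\theta)\|_{s'}\to0.\qquad\square$$

Non-degeneracy enters only through the next lemma. It says that finitely many velocity test functions serve all high frequencies.

**Lemma 3.** *Let $c\in H^d$ be such that, for each $\xi\ne0$, the function $\sigma(\xi)\cdot c$ is nonzero almost everywhere. Given $\rho\in H$ and $\varepsilon>0$, there are $\phi_1,\dots,\phi_\ell\in C_c^\infty(\mathbb R^m)$ and $N>0$ such that*
$$\min_j\big\|\rho-\phi_j\,z(\xi)\cdot c\big\|_H<\varepsilon\qquad\text{whenever }|\xi|>N.$$

*Proof.* The set $S=\{\sigma(\xi):|\sigma(\xi)|_1=1\}\subset\mathbb C^d$ is compact. For $\zeta\in S$, the subspace $\{\phi\,\zeta\cdot c:\phi\in C_c^\infty\}$ is dense in $H$. Indeed, if $f\in H$ is orthogonal to it, then the integrable function $\bar f\,\zeta\cdot c$ vanishes as a distribution, so $f=0$ almost everywhere.

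Consequently the open sets
$$O_\phi=\{\zeta\in\mathbb C^d:\|\rho-\phi\,\zeta\cdot c\|_H<\varepsilon\},\qquad\phi\in C_c^\infty(\mathbb R^m),$$
cover $S$. Choose a finite subcover $O_{\phi_1},\dots,O_{\phi_\ell}$.

For $\xi\ne0$, the point $\sigma(\xi)/|\sigma(\xi)|_1$ lies in $S$ by (2), and its $|\cdot|_1$-distance from $z(\xi)$ is $1/\lambda(\xi)$. So $z(\xi)\in\bigcup_jO_{\phi_j}$ for all large $|\xi|$. $\square$

## 4. Proof of the theorem

Fix $\varepsilon>0$.

### Step 1: freezing the coefficients

Let $y$ be non-degenerate. Since $\omega>0$, Lemma 3 applies to $c=b(y,\cdot)$ and yields $\phi_1,\dots,\phi_\ell$ and $N$. Choose $\delta_y>0$ with $d\,\delta_y\sum_j\sup|\phi_j|\le\varepsilon$, and define the Borel set
$$V_y=\Big\{x:\max_k\|b_k(x,\cdot)-b_k(y,\cdot)\|_H<\delta_y\Big\}.$$
We claim that every cut-off $\chi$ vanishing outside $V_y$ satisfies
$$\|\chi v_n\|_2^2\le4\varepsilon^2\|\chi u_n\|_{2,2}^2+o(1)\qquad(n\to\infty).\tag{6}$$

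Let $U_n(\xi,p)$ be the Fourier transform of $\chi u_n$ in $x$, so that $\widehat{\chi v_n}(\xi)=\int\rho(p)U_n(\xi,p)\,dp$. For $|\xi|>N$, Lemma 3 and Cauchy–Schwarz give
$$|\widehat{\chi v_n}(\xi)|\le\varepsilon\|U_n(\xi,\cdot)\|_H+\sum_j\Big|\sum_kz_k(\xi)\int\phi_j(p)c_k(p)U_n(\xi,p)\,dp\Big|.$$
Since $v_n\rightharpoonup0$ in $L^s$ and $\chi\in L^{s'}$, we have $\widehat{\chi v_n}\to0$ pointwise and boundedly, hence in $L^2(\{|\xi|\le N\})$. Plancherel's theorem therefore gives
$$\|\chi v_n\|_2\le\varepsilon\|\chi u_n\|_{2,2}+\sum_j\Big\|\sum_kR_k\langle\phi_jc_k\chi u_n\rangle\Big\|_2+o(1).\tag{7}$$

If we replace $c_k$ by $b_k$ in (7), the sum over $j$ tends to $0$ by Lemma 2. Since $\|R_k\|_{L^2\to L^2}\le1$ and $\chi$ vanishes outside $V_y$, Cauchy–Schwarz in $p$ bounds the cost of this replacement by
$$\sum_{j,k}\big\|\langle\phi_j(c_k-b_k)\chi u_n\rangle\big\|_2\le d\,\delta_y\sum_j\sup|\phi_j|\;\|\chi u_n\|_{2,2}\le\varepsilon\|\chi u_n\|_{2,2}.$$
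Thus $\|\chi v_n\|_2\le2\varepsilon\|\chi u_n\|_{2,2}+o(1)$. The norms $\|\chi u_n\|_{2,2}$ are bounded, so squaring gives (6).

### Step 2: summing the local estimates

Let $B\subset\mathbb R^d$ be a closed ball.

**Case $s=2$.** By (H1) and dominated convergence, $x\mapsto b(x,\cdot)$ is continuous into $H^d$. So the sets $V_y$ form an open cover of $\mathbb R^d$. Take a quadratic partition of unity on $B$: finitely many smooth cut-offs $\chi_i$, each supported in some $V_y$, with $\mathbf 1_B\le\sum_i\chi_i^2\le1$. Summing (6) gives
$$\limsup_n\int_B|v_n|^2\,dx\le4\varepsilon^2M^2.$$

**Case $s>2$.** Give $H^d$ the maximum norm. The set $\{b(y,\cdot):y\text{ non-degenerate}\}$ is covered by the open balls with centres $b(y,\cdot)$ and radii $\delta_y$. Since $H^d$ is separable, countably many of these balls suffice. By (H4), the corresponding sets $V_{y_1},V_{y_2},\dots$ cover almost all of $\mathbb R^d$.

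Let $\chi_i$ be the indicator function of $(B\cap V_{y_i})\setminus\bigcup_{j<i}V_{y_j}$, and let $Z_\nu=B\setminus\bigcup_{i\le\nu}V_{y_i}$. Sum (6) over $i\le\nu$, and use Hölder's inequality on $B$ and on $Z_\nu$:
$$\limsup_n\int_B|v_n|^2\,dx\le4\varepsilon^2|B|^{1-2/s}M^2+|Z_\nu|^{1-2/s}\,\|\rho\|_H^2M^2.$$
The last term tends to $0$ as $\nu\to\infty$, because $|Z_\nu|\to0$ and $s>2$.

In both cases $\varepsilon$ was arbitrary, so $v_n\to0$ in $L^2(B)$. $\blacksquare$

**Remark on (H4).** For $s>2$, the condition "almost every $x$ and every $\xi$" of [LM1] must mean, as in (H4), that the exceptional set of $x$ does not depend on $\xi$. Otherwise the statement is false. Take $d=2$, $m=1$, $\alpha_1=\alpha_2=1$, and
$$a=e^{-|x|^2-p^2}(-x_2,x_1),\qquad u_n=e^{-|x|^2-p^2}\sin(n|x|^2).$$
Then $\operatorname{div}_x(au_n)=0$ and $u_n\rightharpoonup0$. For each $\xi\neq0$ we have $a\cdot\xi\ne0$ for all $x$ off a line. Yet the averages with $\rho=\mathbf 1_{[0,1]}$ do not converge strongly.

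## References

Only [S] is used as an input to the proof. The other references are given for credit and comparison.

- **[A]** V. I. Agoshkov, Spaces of functions with differential-difference characteristics and smoothness of solutions of the transport equation, *Soviet Math. Dokl.* 29 (1984).
- **[C]** H. O. Cordes, On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators, *J. Funct. Anal.* 18 (1975).
- **[EMM]** M. Erceg, M. Mišur, D. Mitrović, Velocity averaging for diffusive transport equations with discontinuous flux, *J. London Math. Soc.* 107 (2023).
- **[G]** P. Gérard, Microlocal defect measures, *Comm. Partial Differential Equations* 16 (1991).
- **[GLPS]** F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, *J. Funct. Anal.* 76 (1988).
- **[LM1]** M. Lazar, D. Mitrović, Velocity averaging – a general framework, arXiv (July 2011); *Dyn. Partial Differ. Equ.* 9 (2012).
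- **[LM2]** M. Lazar, D. Mitrović, On an extension of a bilinear functional on $L^p(\mathbb R^d)\otimes E$ to a Bochner space with an application to velocity averaging, *C. R. Math. Acad. Sci. Paris* 351 (2013).
- **[PS]** B. Perthame, P. E. Souganidis, A limiting case for velocity averaging, *Ann. Sci. École Norm. Sup.* 31 (1998).
- **[S]** E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
- **[T]** L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990).
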